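\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak m}
\newcommand{\zf}{\mathfrak z}
\newcommand{\Df}{\mathfrak D}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

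\begin{document}

\title{Minimal Singularity Thresholds via a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a homogeneous ideal in a polynomial ring over a perfect field. Baily proved that if the log canonical or $F$-pure threshold of $I$ equals the Demailly--Pham lower bound, then $I$ has the same integral closure as an ideal generated by powers of independent linear forms. We give a short proof of this theorem. In characteristic $p$, one dimension count modulo a Frobenius power of the maximal ideal produces the linear forms. Characteristic zero follows by reduction modulo $p$.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field, $R=k[x_1,\dots,x_n]$, $\mf=(x_1,\dots,x_n)$, and $I\subseteq\mf$ a nonzero homogeneous ideal. The singularities of $V(I)$ at the origin are measured by a number $c(I)$, which is the log canonical threshold if $k$ has characteristic zero and the $F$-pure threshold otherwise.

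This number can be bounded from below by multiplicities. For $j\leq\hgt I$, let $\sigma_j(I)$ be the multiplicity of the restriction of $I$ to a general linear subspace of dimension $j$; see Section~\ref{sec:mixed}. For $1\leq l\leq\hgt I$, put
\[
E_l(I)=\frac{1}{\sigma_1(I)}+\frac{\sigma_1(I)}{\sigma_2(I)}+\dots+\frac{\sigma_{l-1}(I)}{\sigma_l(I)}.
\]
Over $\mathbb C$, the following bound is due to Demailly and Pham \cite{DP14} for $l=n$ and to Rashkovskii \cite{Ras15} for general $l$. Baily \cite{Bai26a} extended it to all characteristics. These authors also treat local rings, but we need only the graded case.

\begin{Theoremx}\label{thm:A}
If $I\subseteq\mf$ is homogeneous of height at least $l$, then $E_l(I)\leq c(I)$.
\end{Theoremx}

Bivi\`a-Ausina \cite{Biv17} described the equality case for complex ideals of finite colength that have the same threshold as the smallest monomial ideal containing them. Baily settled it for all homogeneous ideals. The purpose of this paper is to give a simpler proof of his result.

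\begin{Theoremx}[{\cite[Theorem B]{Bai26a}}]\label{thm:B}
Suppose that $k$ is perfect, that $I\subseteq\mf$ is homogeneous of height at least $l$, and that $E_l(I)=c(I)$. Then the ratios $d_j=\sigma_j(I)/\sigma_{j-1}(I)$, $1\leq j\leq l$, are integers, and there are independent linear forms $y_1,\dots,y_l\in R$ with
\[
\overline I=\overline{\bigl(y_1^{d_1},\dots,y_l^{d_l}\bigr)}.
\]
\end{Theoremx}

The proof in \cite{Bai26a} uses generic initial ideals to reduce to $\mf$-primary complete intersections. It then inducts on the number of distinct generating degrees, by means of a specially constructed degeneration. The induction rests on the classification of extremal ideals generated in one degree, which is \cite[Theorem 3.5]{dFEM03} in characteristic zero. In characteristic $p$ that classification is proved in \cite{Bai25} from the equality case of Gr\"unbaum's inequality.

We use none of these steps, and we treat all heights and degrees at once. In characteristic $p$, with $q$ a large power of $p$, the argument runs as follows.
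\begin{enumerate}[(1)]
\item Equality in Theorem~\ref{thm:A} determines the initial ideals $\ini(I^m)$ up to a negligible set of monomials (Proposition~\ref{prop:bound}).
\item The product $I^mI^{m'}$ lies in $\mf^{[q]}$ once $m+m'>c(I)q$. This bounds the image of $I^m$ in $R/\mf^{[q]}$, so $I^m\cap\mf^{[q]}$ contains many forms of degree slightly above $q$ (Lemma~\ref{lem:lower}).
\item Differentiating these forms gives $q$th powers of linear forms, lying in a slightly lower power of $I$ (Lemma~\ref{lem:upper}). In the limit we obtain $y_1,\dots,y_l$.
\end{enumerate}
In characteristic zero, reduction modulo $p$ cannot raise the threshold, and by the lower bound it cannot lower an extremal one. The conclusion then lifts from characteristic $p$.

Step (1) is a version of a known argument, which we prove in the form we need. The separating hyperplane comes from \cite{dFEM04}, the use of initial terms for $F$-pure thresholds from \cite{TW04}, and the comparison with mixed multiplicities from \cite{DP14,Biv17} and \cite[\S3]{Bai26a}. The new part is the combination of (2) and (3), whose tools are standard. The pairing of complementary monomials in $R/\mf^{[q]}$ underlies \cite[Lemma 3.2]{BS15} and \cite[\S4.1]{Bai26a}, and differential operators are used to extract $q$th roots in \cite{ABL05}. A prototype is the fact that an element of order $q$ has threshold $1/q$ exactly when it lies in $\mf^{[q]}$; see \cite[\S3.1]{Bai26b}.

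\section{Preliminaries}

\begin{assumption}
Throughout, $I\subseteq\mf$ is a homogeneous ideal of height at least $l\geq1$. In characteristic $p$, the letter $q$ denotes a power of $p$.
\end{assumption}

We write $[I]_t$ for the space of forms of degree $t$ in $I$, and $[I]_{\leq t}$ for the space of elements of degree at most $t$. We put $\N=\{0,1,2,\dots\}$, and $|u|$ is the sum of the entries of a vector $u$.

\subsection{Singularity Thresholds}
Let $0\neq J\subseteq\mf$. In characteristic zero, $c(J)$ is the log canonical threshold of $J$ at the origin. In characteristic $p$, the ideal $\mf^{[q]}=(x_1^q,\dots,x_n^q)$ does not depend on the choice of linear coordinates, and
\[
c(J)=\lim_{q\to\infty}\frac{\nu_J(q)}{q}=\sup_q\frac{\nu_J(q)}{q},\qquad \nu_J(q)=\max\{m: J^m\not\subseteq\mf^{[q]}\}.
\]
In particular,
\begin{equation}\label{eq:contain}
J^m\subseteq\mf^{[q]}\quad\text{whenever } m>c(J)q.
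\end{equation}
We have $0<c(J)<\infty$ and $c(\overline{J^M})=c(J)/M$; see \cite[\S1]{MTW05} and \cite[Proposition 2.2]{TW04}. In either characteristic, $c(J)$ is unchanged by extending $k$, and for homogeneous $J$ it agrees with the global threshold.

\subsection{Integral Closure}
We use the following standard facts from \cite[Chapter 1 and Theorems 6.8.3, 11.3.1]{HS06}. By a \emph{valuation} we mean a discrete rank one valuation of the fraction field of $R$ that is nonnegative on $R$.

\begin{prop}\label{prop:closure}
Let $J\subseteq J'$ be nonzero ideals of $R$.
\begin{enumerate}[(i)]
\item $f\in\overline J$ if and only if $v(f)\geq v(J)$ for every valuation $v$.
\item $\overline J=\overline{J'}$ if and only if $(J')^{r+1}=J(J')^r$ for some $r$.
\item (Rees) If $J,J'$ are $\mf$-primary and have the same multiplicity, then $\overline J=\overline{J'}$.
\item If $R'=R\otimes_k\overline k$, then $\overline{JR'}\cap R=\overline J$.
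\item For positive integers $d_j$, the ideal $\overline{(x_1^{d_1},\dots,x_l^{d_l})}$ is spanned by the monomials $x^u$ with $u_1/d_1+\dots+u_l/d_l\geq1$.
\end{enumerate}
\end{prop}

\subsection{Mixed Multiplicities and Adapted Coordinates}\label{sec:mixed}
For an $\mf$-primary ideal $J$, let $e(J)$ be the Hilbert--Samuel multiplicity, and let $e_j(J)$ be the mixed multiplicity of $j$ copies of $J$ and $n-j$ copies of $\mf$. Thus $e_0(J)=1$. When $k$ is infinite, the theorems of Risler--Teissier and of Teissier and Rees--Sharp \cite[\S17.4 and Theorem 17.7.2]{HS06} give
\begin{equation}\label{eq:teissier}
e_j(J)=e(J|_L),\qquad e_j(J)^2\leq e_{j-1}(J)e_{j+1}(J).
\end{equation}
In the first formula $L$ is a general linear subspace of dimension $j$, and in the second $0<j<n$. As in \cite{Biv08,Bai26a}, the formal definition of $\sigma_j$ is
\[
\sigma_j(I)=\sup_t e_j(I+\mf^t),
\]
the supremum of a nondecreasing sequence. It is unchanged by extending $k$.

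\begin{defn}\label{def:adapted}
Let $I_j$ be the image of $I$ in $S_j=k[x_1,\dots,x_j]$ under $x_{j+1},\dots,x_n\mapsto0$. The coordinates are \textbf{adapted} to $I$ if $I_1,\dots,I_l$ have finite colength and the numbers
\[
a_j=e(I_{j-1})/e(I_j),\qquad\text{where } e(I_0)=1,
\]
satisfy $a_1\geq\dots\geq a_l$. We then call $a=(a_1,\dots,a_l,0,\dots,0)\in\R^n$ the \textbf{weight vector}.
\end{defn}

\begin{lemma}\label{lem:adapted}
If $k$ is algebraically closed, then general linear coordinates are adapted to $I$ and satisfy $e(I_j)=\sigma_j(I)$ for $j\leq l$. In particular, $|a|=E_l(I)$.
\end{lemma}

\begin{proof}
Let $j\leq l$. Some $j$-dimensional subspace $L$ meets $V(I)$ only at the origin, so $\mf^{t_0}|_L\subseteq I|_L$ for some $t_0$. This says that $[I]_{t_0}$ surjects onto the forms of degree $t_0$ on $L$, which is an open condition on $L$. For each $t\geq t_0$, it follows from \eqref{eq:teissier} that $e_j(I+\mf^t)=e(I|_L)$ for general $L$. This number is therefore independent of $t\geq t_0$ and equals $\sigma_j(I)$. The inequality in \eqref{eq:teissier}, applied to $I+\mf^t$ for large $t$, gives $a_1\geq\dots\geq a_l$.
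\end{proof}

\subsection{Reduction Modulo \texorpdfstring{$p$}{p}}
Suppose that $k$ has characteristic zero. Fix homogeneous generators $f_i$ of $I$ and a finitely generated $\Z$-subalgebra $A\subseteq k$ containing their coefficients. For a maximal ideal $\mu$ of $A$, the field $A/\mu$ is finite, and we let $I_\mu\subseteq(A/\mu)[x_1,\dots,x_n]$ be generated by the images of the $f_i$.

\begin{lemma}\label{lem:spread}
Suppose that the coordinates are adapted to $I$. Then $A$ can be chosen so that, for every $\mu$, we have $c(I_\mu)\leq c(I)$ and the coordinates are adapted to $I_\mu$ with the same weight vector.
\end{lemma}

\begin{proof}
For a fixed exponent $t$ and suitable $A$, the multiplier ideal of $I^t$ reduces to the test ideal of $I_\mu^t$ for all $\mu$ \cite[Theorem 6.8]{HY03}. For $t=c(I)$ the former vanishes at the origin. Hence so does the latter, which means that $c(I_\mu)\leq c(I)$.

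For $j\leq l$, let $J\subseteq P=A[x_1,\dots,x_j]$ be generated by the images of the $f_i$. By generic freeness \cite[Theorem 14.4]{Eis95}, the finitely generated $A$-algebra $\bigoplus_m J^m/J^{m+1}$ becomes a free module after we invert one nonzero element of $A$. Then every $P/J^m$ is flat over $A$, so its graded pieces are projective of finite constant rank. Thus the colength of $I_j^m$ is preserved modulo $\mu$ for all $m$, and so is $e(I_j)$.
\end{proof}

\section{Proof of Theorem A}

For a monomial order, $\ini(f)$ denotes the largest monomial of $f\neq0$. Recall that $\ini(fg)=\ini(f)\ini(g)$, and that a finite-dimensional space of polynomials has as many initial monomials as its dimension.

\begin{lemma}\label{lem:weight}
Suppose that $k$ has characteristic $p$, and let $0\neq J\subseteq\mf$. For any linear coordinates and any monomial order, there is $w\in\R_{\geq0}^n$ with $|w|=c(J)$ such that
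\[
w\cdot u\geq m\qquad\text{whenever } m\geq 1\text{ and } x^u\in\ini(J^m).
\]
\end{lemma}

\begin{proof}
Put $c=c(J)$, and let $\Gamma$ be the convex hull of the points $u/m$ with $x^u\in\ini(J^m)$. We claim that $\Gamma$ misses $Q=(-\infty,1/c)^n$. Otherwise, for some $c'>c$, there is a convex combination $\sum t_iu^{(i)}/m_i$ with all entries less than $1/c'$, where $x^{u^{(i)}}=\ini(g_i)$ and $g_i\in J^{m_i}$. The initial monomial of $\prod g_i^{\floor{c'qt_i/m_i}}$ then has all exponents less than $q$. Hence $\nu_J(q)\geq c'q-\sum m_i$ for all $q$, a contradiction.

Separating the two convex sets gives $w\neq0$ with $w\cdot u\geq w\cdot u'$ for all $u\in\Gamma$ and $u'\in Q$. As $w\cdot u'$ is bounded above on $Q$, no entry of $w$ is negative. Rescale so that $|w|=c$, and let $u'$ tend to $(1/c,\dots,1/c)$.
\end{proof}

\begin{prop}\label{prop:bound}
Suppose that $k$ has characteristic $p$ and that the coordinates are adapted to $I$. Using the graded reverse lexicographic order with $x_1>\dots>x_n$, put
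\[
X_m=\{u\in\N^n: a\cdot u\geq m,\ x^u\notin\ini(I^m)\}.
\]
Then $c(I)\geq|a|$. If equality holds, then uniformly for $1\leq m\leq c(I)q+1$ we have
\begin{equation}\label{eq:few}
\#\bigl(X_m\cap[0,2q)^n\bigr)=O(q^{n-1}).
\end{equation}
\end{prop}

\begin{proof}
Take $w$ from Lemma~\ref{lem:weight} with $J=I$. Let $j\leq l$, and view $\N^j$ inside $\N^n$ by appending zeros. In each degree, the monomials of $S_j$ are larger than all other monomials. Since $I$ is homogeneous, this gives $\ini(I^m)\cap S_j=\ini(I_j^m)$. Therefore
\begin{equation}\label{eq:sandwich}
\begin{split}
\#\{u\in\N^j:w\cdot u<m\}&\leq\#\{u\in\N^j:x^u\notin\ini(I^m)\}\\
&=\dim_k S_j/I_j^m=\frac{m^j}{j!\,a_1\cdots a_j}+O(m^{j-1}).
\end{split}
\end{equation}
The first set is thus finite, so $w_1,\dots,w_j>0$. The unit cubes based at its points cover the simplex $\{u\in\R_{\geq0}^j:w\cdot u<m\}$, so it has at least $m^j/(j!\,w_1\cdots w_j)$ elements. Letting $m\to\infty$ gives $w_1\cdots w_j\geq a_1\cdots a_j$.

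Now use $t-1\geq\log t$ and sum by parts, with $a_{l+1}=0$:
\[
c(I)-|a|\geq\sum_{j=1}^l(w_j-a_j)\geq\sum_{j=1}^l a_j\log\frac{w_j}{a_j}
=\sum_{j=1}^l(a_j-a_{j+1})\log\frac{w_1\cdots w_j}{a_1\cdots a_j}\geq0.
\]

Suppose that $c(I)=|a|$. Equality in the first two inequalities forces $w=a$. The two counts in \eqref{eq:sandwich} for $j=l$ then differ by $O(m^{l-1})$, and their difference is $\#(X_m\cap\N^l)$. Replacing the last $n-l$ entries of a point of $X_m$ by zeros gives a point of $X_m\cap\N^l$. So the count in \eqref{eq:few} is $O(m^{l-1}q^{n-l})=O(q^{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Extend $k$ to $\overline k$ and choose coordinates by Lemma~\ref{lem:adapted}. In characteristic $p$, apply Proposition~\ref{prop:bound}. In characteristic zero, Lemma~\ref{lem:spread} and Proposition~\ref{prop:bound} give
\begin{equation}\label{eq:squeeze}
E_l(I)=|a|\leq c(I_\mu)\leq c(I)
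\end{equation}
for every $\mu$.
\end{proof}

\section{Theorem B in Positive Characteristic}

\begin{assumption}\label{ass:p}
In this section, $k$ is perfect of characteristic $p$ (possibly finite), the coordinates are adapted to $I$, and $c:=c(I)=|a|$.
\end{assumption}

\subsection{The Dimension Count}
Fix $j\leq l$ and $0<\varepsilon<a_j$, and note that $a_j\leq a_1\leq1$. For large $q$, put
\[
m=\floor{a_jq},\qquad N=\floor{\varepsilon q},
\]
so that $N\leq m$ and $N<q$. We compare the two vector spaces
\[
K=[I^m\cap\mf^{[q]}]_{\leq q+N},\qquad V=\{y\in[R]_1: y^q\in I^{m-N}\}.
\]

\begin{lemma}\label{lem:lower}
We have $\dim K\geq j\binom{N+n}{n}-O(q^{n-1})$.
\end{lemma}

\begin{proof}
Put
\[
U=[I^m]_{\leq q+N},\qquad T=\{u\in\N^n:|u|\leq q+N,\ a\cdot u\geq m\},\qquad B=\{0,\dots,q-1\}^n.
\]
Since $I^m$ is homogeneous, every $x^u$ with $u\in T\setminus X_m$ is the initial monomial of a form in $U$. By \eqref{eq:few},
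\begin{equation}\label{eq:source}
\dim U\geq\#T-O(q^{n-1}).
\end{equation}

Let $\rho:U\to R$ delete all terms that lie in $\mf^{[q]}$. Its kernel is $K$. We bound its rank by counting the initial monomials $x^u=\ini(\rho(f))$ of its image. Such a $u$ lies in $B$ and has $|u|\leq q+N$. Put
\[
u^*=(q-1,\dots,q-1)-u\in B,\qquad m'=\floor{cq}+1-m\geq1.
\]
For $g\in I^{m'}$ we have $fg\in\mf^{[q]}$ by \eqref{eq:contain}, and hence $\rho(f)g\in\mf^{[q]}$. So the initial monomial of $\rho(f)g$ cannot be $(x_1\cdots x_n)^{q-1}$. This shows that $x^{u^*}\notin\ini(I^{m'})$.

Thus either $u^*\in X_{m'}$, which by \eqref{eq:few} happens for $O(q^{n-1})$ values of $u$, or $a\cdot u^*<m'$. In the second case, the hypothesis $|a|=c$ gives
\[
a\cdot u>c(q-1)-m'\geq m-c-1.
\]
Then $u$ lies in $T$ or in the slab $m-c-1<a\cdot u<m$. The slab contains $O(q^{n-1})$ points of $B$, because $a_1>0$. Hence
\begin{equation}\label{eq:image}
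\dim\rho(U)\leq\#(T\cap B)+O(q^{n-1}).
\end{equation}

Subtracting \eqref{eq:image} from \eqref{eq:source} gives $\dim K\geq\#(T\setminus B)-O(q^{n-1})$. Finally, consider the $j\binom{N+n}{n}$ monomials $x_i^qx^\alpha$ with $i\leq j$ and $|\alpha|\leq N$. They are distinct because $N<q$, and their exponents lie in $T\setminus B$ because $a_iq\geq a_jq\geq m$.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\dim K\leq\binom{N+n}{n}\dim V$.
\end{lemma}

\begin{proof}
The space $K$ is spanned by forms $f$ of degree $q+s$ with $0\leq s\leq N$. Write such a form as $\sum g_ix_i^q$, with the $g_i$ forms of degree $s$, and group the terms by the monomials of the $g_i$. Since $k$ is perfect, this gives
\[
f=\sum_{|\alpha|=s}x^\alpha y_\alpha^q,\qquad y_\alpha\in[R]_1.
\]
We recover $y_\alpha^q$ as a Hasse derivative of $f$. With new variables $t=(t_1,\dots,t_n)$, we have
\[
f(x+t)\equiv\sum_{|\alpha|=s}(x+t)^\alpha\, y_\alpha(x)^q\pmod{t_1^q,\dots,t_n^q}.
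\]
As $s<q$, the coefficient of $t^\alpha$ in $f(x+t)$ is $y_\alpha^q$ whenever $|\alpha|=s$. On the other hand, $f(x+t)\in(I,t_1,\dots,t_n)^m$, so this coefficient lies in $I^{m-s}\subseteq I^{m-N}$. Hence every $y_\alpha$ lies in $V$. It follows that $K$ is contained in the span of the products $x^\alpha y^q$, where $|\alpha|\leq N$ and $y$ runs through a basis of $V$.
\end{proof}

\subsection{Constructing the Coordinates}

\begin{prop}\label{prop:p}
Under Assumption~\ref{ass:p}, the numbers $d_j=1/a_j$, $1\leq j\leq l$, are integers, and $\overline I=\overline{(y_1^{d_1},\dots,y_l^{d_l})}$ for some independent linear forms $y_1,\dots,y_l$.
\end{prop}

\begin{proof}
We first find the linear forms. For $s\in\R$, consider the subspace
\[
W_s=\{y\in[R]_1: v(y)\geq s\,v(I)\text{ for every valuation }v\}.
\]
Since $\binom{N+n}{n}\geq(\varepsilon q)^n/n!$, Lemmas~\ref{lem:lower} and~\ref{lem:upper} show that $\dim V\geq j$ for large $q$. For large $q$ we also have $V\subseteq W_{(m-N)/q}\subseteq W_{a_j-2\varepsilon}$. As $\varepsilon$ decreases to $0$, the finite-dimensional spaces $W_{a_j-2\varepsilon}$ decrease, so they stabilize at their intersection $W_{a_j}$. Thus $\dim W_{a_j}\geq j$ for every $j\leq l$, and we can successively choose independent forms $y_j\in W_{a_j}$. Extend them to coordinates $y_1,\dots,y_n$.

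Next we show that
\begin{equation}\label{eq:support}
a\cdot u\geq1\quad\text{for every monomial $y^u$ occurring in an element of $I$.}
\end{equation}
(For ideals generated in one degree, a similar step occurs in the proof of \cite[Theorem A]{Bai25}.) The $d_j$ are rational, so choose a positive integer $M$ with all $Md_j\in\Z$, and put $J=\overline{I^M}$. Then $y_j^{Md_j}\in J$ by Proposition~\ref{prop:closure}(i). Order the monomials $y^u$ first by degree, then by $-a\cdot u$, and then lexicographically. Lemma~\ref{lem:weight}, applied to $J$ with this order, gives $w\in\R_{\geq0}^n$ with $|w|=|a|/M$ and $w_j\geq a_j/M$ for $j\leq l$. This forces $w=a/M$. If $f\in I$ is a form with $\ini(f)=y^u$, then $f^M\in J$ gives $a\cdot u=w\cdot Mu\geq1$. By the choice of order, $u$ minimizes $a\cdot u$ among the exponents of $f$. This proves \eqref{eq:support}.

Now fix $j\leq l$ and set all coordinates other than $y_j$ equal to zero. By \eqref{eq:support}, the image of $I$ in $k[y_j]$ lies in $(y_j^{\ceil{d_j}})$. So $y_j^{Md_j}$ is integral over $(y_j^{M\ceil{d_j}})$, whence $d_j\geq\ceil{d_j}$ and $d_j$ is an integer. Proposition~\ref{prop:closure}(i) now gives $y_j^{d_j}\in\overline I$. Conversely, \eqref{eq:support} and Proposition~\ref{prop:closure}(v) give $I\subseteq\overline{(y_1^{d_1},\dots,y_l^{d_l})}$.
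\end{proof}

\section{Proof of Theorem B}

Assume that $E_l(I)=c(I)$, and put $d_j=\sigma_j(I)/\sigma_{j-1}(I)$. It remains to pass to characteristic zero and to descend from $\overline k$ to $k$.

\subsection{Algebraically closed fields}

\begin{proof}[Proof of Theorem~\ref{thm:B} when $k=\overline k$]
Choose coordinates by Lemma~\ref{lem:adapted}, so that $d_j=1/a_j$ and $d_1\leq\dots\leq d_l$. In characteristic $p$ the theorem is Proposition~\ref{prop:p}.

In characteristic zero, take $A$ and the generators $f_i$ as in Lemma~\ref{lem:spread}. By \eqref{eq:squeeze}, we have $c(I_\mu)=|a|$ for every $\mu$. So Proposition~\ref{prop:p} applies to $I_\mu$ over the finite field $A/\mu$. In particular, the $d_j$ are integers.

Let $Z\subseteq\GL_{n,A}$ be the closed subscheme of those $\gamma$ for which the coefficient of $x^u$ in $f_i(\gamma x)$ vanishes for all $i$ and all $u$ with $a\cdot u<1$. By Proposition~\ref{prop:p}, the image of $Z$ in $\Spec A$ contains every closed point. The closed points are dense and the image is constructible, so it contains the generic point. Hence $Z$ has a point over the algebraically closed field $k$. By Proposition~\ref{prop:closure}(v), this means that
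\[
I\subseteq\Df:=\overline{(y_1^{d_1},\dots,y_l^{d_l})}
\]
for some independent linear forms $y_1,\dots,y_l\in R$.

To see that $\overline I=\Df$, put $\zf=(x_{l+1},\dots,x_n)$. The ideal $I+\zf$ is $\mf$-primary and lies in $(y_1,\dots,y_l)+\zf$, so $y_1,\dots,y_l,x_{l+1},\dots,x_n$ are coordinates. Modulo $\zf$, both $I$ and $\Df$ have multiplicity $e(I_l)=d_1\cdots d_l$. Proposition~\ref{prop:closure}(ii) and (iii), applied in $R/\zf$, give $\Df^{r+1}\subseteq I\Df^r+\zf$ for some $r$. As $\Df^{r+1}$ is generated by monomials in $y_1,\dots,y_l$, we have $\zf\cap\Df^{r+1}=\zf\Df^{r+1}$. Therefore
\[
\Df^{r+1}=I\Df^r+\zf\Df^{r+1}.
\]
The graded Nakayama lemma gives $\Df^{r+1}=I\Df^r$, so $\overline I=\Df$.
\end{proof}

\subsection{Perfect fields}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $R'=R\otimes_k\overline k$. By the previous case, $\overline{IR'}=\overline{(y_1^{d_1},\dots,y_l^{d_l})}$ for independent linear forms $y_i\in R'$, with $d_1\leq\dots\leq d_l$. Proposition~\ref{prop:closure}(v) shows that for $j\leq l$,
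\[
\{z\in[R']_1: z^{d_j}\in\overline{IR'}\}=\operatorname{span}_{\overline k}\{y_i: i\leq l,\ d_i\leq d_j\}.
\]
The right side is a subspace of dimension at least $j$, and the left side is stable under $\operatorname{Gal}(\overline k/k)$. Since $k$ is perfect, Galois descent shows that this subspace is spanned by elements of $R$. We may therefore choose independent linear forms $z_1,\dots,z_l\in R$ with $z_j^{d_j}\in\overline{IR'}$.

Thus $\overline{(z_1^{d_1},\dots,z_l^{d_l})R'}\subseteq\overline{IR'}$. These two ideals differ by a linear change of coordinates, so they have the same Hilbert function and are equal. Contracting to $R$ by Proposition~\ref{prop:closure}(iv) gives $\overline I=\overline{(z_1^{d_1},\dots,z_l^{d_l})}$.
\end{proof}

\begin{remark}
In characteristic $p$, Baily \cite[\S\S5--6]{Bai26a} shows that neither perfection nor homogeneity can be dropped. His examples are $x^p+ty^p$ with $t\notin k^p$, and $x^p+y^{p+1}$. Both are elements of $\mf^{[p]}$ of order $p$ that are not $p$th powers. The first step in the proof of Lemma~\ref{lem:upper} is where the two hypotheses exclude such elements.
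\end{remark}

\end{document}
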